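\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp Product Set Estimates and Hyperbolic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 11B30}
\keywords{product sets, small doubling, growth, hyperbolic groups, acylindrical actions}

\begin{document}

\begin{abstract}
We determine the size of the product of two finite subsets of a hyperbolic group up to a constant factor: for every $A$ there is a virtually cyclic subgroup $E$ such that, for every $B$, the size of $AB$ is comparable to $\sum_{gE}|(A\cap gE)B|$. This sharpens the product set theorem of Delzant and Steenbock, and extends to relatively hyperbolic groups and to pinched negative curvature. For acylindrical actions on hyperbolic spaces we prove $|U^n|\geq(\alpha|U|)^{[(n+1)/2]}$, with no logarithmic term in the hypothesis or in the conclusion.
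\end{abstract}

\maketitle

\section{Introduction}

For finite non-empty subsets $A$, $B$ and $U$ of a group $G$, we write $AB=\{ab\mid a\in A,\ b\in B\}$, and $U^n$ for the $n$-fold product of $U$. Improving a theorem of Razborov \cite{Raz}, Safin \cite{Saf} bounded $|U^n|$ from below in free groups, and Button \cite{But} did so in free products. Delzant and Steenbock \cite[Theorem 1.1]{DS} then proved that, in a hyperbolic group,
\begin{equation}\label{E: DS}
|U^n|\geq(\alpha|U|)^{[(n+1)/2]}
\end{equation}
unless $U$ lies in a virtually cyclic subgroup. Here $\alpha>0$ depends on the group only, and $[\,\cdot\,]$ is the integral part. For acylindrical actions they obtained \eqref{E: DS} up to powers of $\log|U|$.

The estimate \eqref{E: DS} is attained by some sets, but it is far from the truth for others, and it says nothing about $U^2$. We replace it by a two-sided estimate that holds for all finite sets. We also remove the logarithms in the acylindrical case.

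\subsection{Hyperbolic groups}

Finite groups count as virtually cyclic. If $E$ is a subgroup of $G$, let $A/E$ be the set of left cosets of $E$ that meet $A$, and $E\backslash B$ the set of right cosets that meet $B$. Let $A\times_EB$ be the quotient of $A\times B$ by the relation $(a,b)\sim(ae^{-1},eb)$, $e\in E$. Then
\begin{equation}\label{E: balanced}
|A\times_EB|=\sum_{gE\in A/E}|(A\cap gE)B|\;\geq\;\max\bigl\{|A/E|\,|B|,\ |A|\,|E\backslash B|\bigr\}.
\end{equation}
Similarly, $A_1\times_{E_1}\cdots\times_{E_{n-1}}A_n$ is the quotient of $A_1\times\cdots\times A_n$ by the relation $(a_i)\sim(e_{i-1}a_ie_i^{-1})$, where $e_i\in E_i$ and $e_0=e_n=1$. It maps onto $A_1\cdots A_n$.

\begin{thm}\label{T: main}
Let $G$ be a hyperbolic group. There is $\alpha>0$ such that every finite $A\subset G$ admits a virtually cyclic subgroup $E=E_A$ for which
$$\alpha\,|A\times_EB|\leq|AB|\leq|A\times_EB|\quad\text{for all finite }B\subset G.$$
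More generally, if $A_1,\ldots,A_n\subset G$ are finite and $E_i=E_{A_1\cdots A_i}$, then
$$|A_1\cdots A_n|\geq\alpha^{n-1}\,|A_1\times_{E_1}\cdots\times_{E_{n-1}}A_n|.$$
\end{thm}

Thus, up to a constant factor, computing $|AB|$ amounts to computing product sets inside one virtually cyclic group. Put
$$k(A):=\min_E|A/E|\quad\text{and}\quad s(A):=\min_E|A\setminus E|,$$
where $E$ runs over the virtually cyclic subgroups. The first number turns out to be the expansion constant of $A$.

\begin{cor}\label{C: expansion}
For every finite subset $A$ of a hyperbolic group,
$$\alpha\,k(A)\leq\inf_B\frac{|AB|}{|B|}\leq k(A).$$
In particular, if $|AB|\leq K|B|$ for some finite $B$, then $K/\alpha$ left cosets of one virtually cyclic subgroup cover $A$.
\end{cor}

\begin{rem}
The closest earlier results on two factors involve the word metric. Saks and Yehuda \cite{SY} prove $|AB|\geq c|A||B|/(r+1)$ when $A$ and $B$ lie in the ball of radius $r$. Nica \cite[Theorem 2.5]{Nic} proves $|AB|\geq c|A||B|$ when $A$ is a full sphere. Corollary \ref{C: expansion} contains both estimates, because a coset of a virtually cyclic subgroup meets a sphere in a bounded number of points.
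\end{rem}

For powers, \eqref{E: DS} improves as follows. We call $W\subset G$ \emph{free} if it freely generates a free subsemigroup.

\begin{thm}\label{T: powers}
Let $G$ be a hyperbolic group. There is $\alpha>0$ such that the following hold for every finite $U\subset G$ that lies in no virtually cyclic subgroup.
\begin{enumerate}
\item For all $n\geq1$, $|U^n|\geq(\alpha\,k(U))^{n-1}|U|$.
\item If $|U|\geq1/\alpha$, there are $v\in U$ and $V\subset U$ such that $|V|\geq\alpha|U|$ and $Vv$ is free. Hence $|U^n|\geq(\alpha|U|)^{[(n+1)/2]}$ for all $n$.
\item For even $n$, $|U^n|\geq\alpha\max\{k(U),\sqrt{s(U)}\}\,(\alpha|U|)^{n/2}$.
\end{enumerate}
\end{thm}

So if no virtually cyclic subgroup contains more than half of $U$, then the integral part in \eqref{E: DS} can be dropped, for a smaller $\alpha$. For instance, $|U^2|\geq(\alpha|U|)^{3/2}$. The next two variants of Safin's example show that, up to a factor $C^n$, Theorem \ref{T: powers} is optimal in the whole range of $k(U)$, and of $s(U)$. Let $a,b_1,b_2,\ldots$ freely generate a subgroup of the free group of rank two.

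\begin{ex}
Let $N\geq k^2$ and $U=\{a^i\mid1\leq i\leq N\}\cup\{a^ib_1a^j\mid1\leq i,j\leq k\}$. Then $k\leq k(U)\leq k+1$ and $s(U)=k^2$. An element of $U^n$ is a product of powers of $a$ separated by letters $b_1$. If $j$ of these powers involve factors from the first set, then at most $n+1-2j$ do not. Thus $|U^n|\leq C^n\max_jN^jk^{n+1-2j}$, where $2j\leq n+1$. This is $C^nN^{(n+1)/2}$ for odd $n$ and $C^nkN^{n/2}$ for even $n$.
\end{ex}

\begin{ex}
Let $U=\{a^ib_la^j\mid1\leq i,j\leq m,\ 1\leq l\leq J\}$, so that $|U|=Jm^2$. A coset of a cyclic subgroup $E$ contains at most $5m$ elements of $U$: consider the exponent sum of $a$ if $E$ is conjugate into $\langle a\rangle$, and count the letters $b_l^{\pm1}$ otherwise. So $Jm/5\leq k(U)\leq Jm$, while $|U^n|\leq(2Jm)^{n-1}|U|$.
\end{ex}

\subsection{Groups acting on hyperbolic spaces}

Let $\delta>0$ and let $G$ act by isometries on a $\delta$--hyperbolic geodesic space $X$. We use the terminology of \cite{DS}. For $\kappa_0\geq\delta$, the action is \emph{$(\kappa_0,N_0)$--acylindrical} if, whenever $|x-y|\geq\kappa_0$, at most $N_0$ elements of $G$ move both $x$ and $y$ by at most $100\delta$. Given $U$, choose a point $x_0$ that minimises the energy $\frac1{|U|}\sum_{u\in U}|ux-x|$ up to $\delta$. The \emph{displacement} of $U$ is $\lambda_0(U):=\max_{u\in U}|ux_0-x_0|$.

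\begin{thm}\label{T: acylindrical}
There are absolute constants $c,C>0$ with the following property. Let $G$ act $(\kappa_0,N_0)$--acylindrically on a $\delta$--hyperbolic space, and put $\alpha=c\,\delta/(N_0\kappa_0)$. If a finite set $U\subset G$ has $\lambda_0(U)\geq C\kappa_0$ and lies in no infinite virtually cyclic subgroup, then for all $n$
$$|U^n|\geq(\alpha|U|)^{[(n+1)/2]}.$$
Moreover, if $|U|\geq1/\alpha$, then $Vv$ is free for some $v\in U$ and some $V\subset U$ with $|V|\geq\alpha|U|$.
\end{thm}

\begin{rem}
In \cite[Theorem 1.14]{DS} the displacement has to exceed a multiple of $\kappa_0\log|U|$, and $\alpha$ is of the order of $\delta^2/(N_0^6\kappa_0^2\log^6|U|)$. Kerr \cite{Ker} removed the logarithms when $X$ is a quasi-tree. In general spaces, Coulon and Steenbock \cite{CS} replaced them by a factor $\lambda(U)=\inf_x\max_u|ux-x|$, by finding a free subset of $U^2$ whose size is of the order of $|U|/\lambda(U)$. Theorem \ref{T: acylindrical} has neither loss. It applies, for instance, to mapping class groups acting on curve graphs.

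A $\kappa$--acylindrical action on a simplicial tree of edge length $\rho_0\leq\kappa$ is $(2\kappa,1)$--acylindrical for $\delta=\rho_0/1000$. So $\alpha$ is then of the order of $\rho_0/\kappa$, where \cite[Remark 1.12]{DS} has $\rho_0^2/\kappa^2$.
\end{rem}

\begin{ex}
The displacement hypothesis is of the right order. Let $H=\mathbb F_q\rtimes\mathbb F_q^*$ and $G=H*_{\mathbb F_q^*}(\mathbb F_q^*\times\langle t\rangle)$, where $t$ has order two and $q\geq3$. In the Bass--Serre tree, segments with three edges have trivial pointwise stabiliser. If the edges have length $\kappa_0/5$ and $\delta=10^{-4}\kappa_0$, the action is $(\kappa_0,1)$--acylindrical. The set $U=H\cup\{t\}$ generates $G$ and $\lambda_0(U)\geq\kappa_0/5$, but $|U^3|\leq(q+2)|H|=O(|U|^{3/2})$.
\end{ex}

The factor $1/N_0$ in $\alpha$ is also necessary: take $U=F\times\{a,b\}$ in the product of a finite group $F$ and a free group, acting on a tree with long edges. We do not know whether the factor $\delta/\kappa_0$ is necessary, and we do not compute $c$ and $C$.

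\subsection{Relatively hyperbolic groups and manifolds}

A subgroup of $G$ is \emph{elementary} if it has at most two limit points in $\partial X$. In a relatively hyperbolic group acting on its cusped space, this means virtually cyclic or parabolic.

\begin{thm}\label{T: relative}
Theorems \ref{T: main} and \ref{T: powers} remain true, with ``elementary'' in place of ``virtually cyclic'', for
\begin{enumerate}
\item every finitely generated relatively hyperbolic group;
\item every torsion-free discrete group of isometries of a Hadamard manifold of dimension $d$ and sectional curvature in $[-a^2,-1]$. In this case $\alpha$ depends only on $d$ and $a$.
\end{enumerate}
\end{thm}

For these groups, Cui, Jiang and Yang \cite{CJY} and Wan and Yang \cite{WY} obtained $|U^n|\geq(\alpha|U|)^{\beta n}$ for some $\beta>0$, when $U$ is symmetric or generates a group as a semigroup. Theorem \ref{T: relative} gives the optimal exponent for all non-elementary $U$. Delzant and Steenbock ask how $\alpha$ depends on the thin part and the injectivity radius of a Kleinian manifold. By (2), it can be chosen independently of both.

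\subsection{Strategy of proofs}

As in \cite{Saf,DS}, the argument opposes periodic and non-periodic behaviour. The elements that almost preserve a long segment are either few or contained in an elementary subgroup. This leads to two cases.
\begin{description}
\item[Case 1 (Periodic sets)] a definite proportion of $A$ lies in cosets of one elementary subgroup $E$, each of which contains many elements of $A$.
\item[Case 2 (Sparse sets)] for every segment, most of its translates by $A$ run close to only a few others.
\end{description}

In both cases we try to read off $a$, or $aE$, from the product $ab$. To this end we arrange the cosets $aE$, or suitable points $ay$, in a forest, and assign to $ab$ the last vertex that is passed on the way to it. This fails only if $ab$ lies in the direction of a neighbouring vertex, and the average degree in a forest is at most two. The forest takes the place of Gromov's tree approximation, which is the source of the logarithms in \cite{DS}. Its construction uses only an inequality of the type discovered by Behrstock \cite{Beh}, and it borrows the idea of ordering large projections from Bestvina, Bromberg and Fujiwara \cite{BBF}.

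The use of the energy, and the distinction between concentrated and diffuse energy in Lemma \ref{L: reduction}, come from \cite{DS}, following \cite{But}. Our criterion for freeness is close to the strongly reduced sets of \cite{CS}. The heavy points in Lemma \ref{L: base} are akin to the heavy prefixes of \cite{SY}.

\subsection{Structure of the paper}

Section \ref{S: sc} contains the geometric tools. Periodic sets are treated in Section \ref{S: periodic}. Base points are chosen in Section \ref{S: base} and applied to sparse sets in Section \ref{S: sparse}. The theorems are deduced in Section \ref{S: proofs}.

\section{Small cancellation theory}\label{S: sc}

We rescale so that $\delta=1$. The constants in $O(\cdot)$ are absolute. We fix an absolute constant $D\geq100$ that is large compared with all those occurring in this section, and put $R=10^7D$.

\subsection{Hyperbolic spaces}

The Gromov product $(x,y)_p=\frac12(|x-p|+|y-p|-|x-y|)$ is $1$--Lipschitz in each of the three points, and $(x,y)_p+(x,p)_y=|p-y|$. Hyperbolicity means that
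$$(x,z)_p\geq\min\{(x,y)_p,(y,z)_p\}-1\quad\text{for all }p,x,y,z\in X.$$
For the boundary $\partial X$ and other standard material we refer to \cite{CDP}.

\begin{lem}\label{L: basic}
\begin{enumerate}
\item $(o,z)_p\leq(o,z)_q+(o,q)_p$.
\item If $(o,z)_p\leq r$ and $(o,z)_q\leq r$, then $|p-q|\leq\bigl||o-p|-|o-q|\bigr|+2r+2$.
\item If $x'\in[x,z]$ and $|x-x'|\leq(w,z)_x$, then $(x,w)_{x'}\leq1$, that is, $|w-x'|\leq|w-x|-|x-x'|+2$.
\item Let $x_0,\ldots,x_n$ satisfy $(x_{i-1},x_{i+1})_{x_i}\leq r$ and $|x_i-x_{i+1}|\geq2r+3$ for all $i$. Then $(x_{i-1},x_n)_{x_i}\leq r+1$ for $0<i<n$, and $|x_0-x_n|\geq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is the triangle inequality. For (2), hyperbolicity gives $(p,q)_o\geq\min\{|o-p|,|o-q|\}-r-1$. For (3), it gives $(x',w)_x\geq|x-x'|-1$. For (4), use downward induction on $i$: as $(x_{i+1},x_n)_{x_i}\geq r+2$, hyperbolicity forces $(x_{i-1},x_n)_{x_i}\leq r+1$. Hence $|x_{i-1}-x_n|\geq|x_i-x_n|+1$.
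\end{proof}

Let $Y\subset X$ be $O(1)$--quasi-convex, and put $\pr_Y(z)=\{p\in Y\mid|z-p|\leq d(z,Y)+1\}$. If $p\in\pr_Y(z)$ and $p'\in\pr_Y(z')$, then by \cite[Chapitre 10, Proposition 2.1]{CDP}
\begin{equation}\label{E: projection}
|p-p'|=O(1)\quad\text{or}\quad|z-z'|\geq|z-p|+|p-p'|+|p'-z'|-O(1).
\end{equation}
In the second case $p$ and $p'$ are at distance $O(1)$ from $[z,z']$.

\subsection{Angles and forests}

An \emph{angle} on a set $\Omega$ is a symmetric map $\angle\colon\Omega\times\Omega\to[-\infty,\infty)$ such that
\begin{equation}\label{E: A1}
\angle(x,z)\leq\max\{\angle(x,y),\angle(y,z)\}+1.
\end{equation}
Let $P\subset\Omega$ be finite. Suppose that each $p\in P$ carries an angle $\angle_p$ on $\Omega$, and that
\begin{equation}\label{E: A2}
\min\{\angle_p(q,z),\angle_q(p,z)\}\leq0\quad\text{for all distinct }p,q\in P\text{ and all }z\in\Omega.
\end{equation}
Fix $o\in\Omega$, and write $p\prec_kz$ if $p\in P$ and $\angle_p(o,z)>k$. One should think of $p$ as lying between $o$ and $z$.

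\begin{lem}[Forest lemma]\label{L: forest}
There are a rooted forest with vertex set $P$ and a partially defined map $\pi\colon\Omega\to P$ with the following properties.
\begin{enumerate}
\item If $p$ is the parent of $q$, then $p\prec_4q$.
\item If $p\prec_5z$, then $\pi(z)$ is $p$ or a descendant of $p$. Each vertex $q\neq p$ on the path from $p$ to $\pi(z)$ satisfies $q\prec_3z$ and $\angle_p(q,z)\leq0$.
\end{enumerate}
In particular, let $C_p$ consist of $o$ and the children of $p$. Then $\sum_p|C_p|\leq2|P|$, and $\pi(z)=p$ whenever $\angle_p(q,z)>5$ for all $q\in C_p$.
\end{lem}

\begin{proof}
We first show that, for distinct $p,q\in P$ and $k\geq1$,
\begin{equation}\label{E: transitive}
p\prec_kq\prec_1z\quad\text{implies}\quad p\prec_{k-1}z.
\end{equation}
By \eqref{E: A2}, $\angle_q(o,p)\leq0$. So $\angle_q(p,z)>0$ by \eqref{E: A1}, and $\angle_p(q,z)\leq0$ by \eqref{E: A2}. Now \eqref{E: A1} gives $\angle_p(o,z)>k-1$.

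Suppose that $p_0\prec_2p_n\prec_2\cdots\prec_2p_1\prec_2p_0$, where $n\geq1$ and the $p_i$ are distinct. By \eqref{E: transitive} and induction, $p_n\prec_1p_0$. Together with $p_0\prec_2p_n$, this contradicts \eqref{E: A2}. Hence $P$ has a total order $<$ such that $p<q$ whenever $p\neq q$ and $p\prec_2q$. Define the parent of $q$ as the largest $p\neq q$ with $p\prec_4q$, and $\pi(z)$ as the largest $p$ with $p\prec_4z$, whenever these exist. A parent is smaller than its children, so we get a forest satisfying (1).

Let $p\prec_5z$. Put $q_1=\pi(z)\geq p$, and let $q_{i+1}$ be the parent of $q_i$. By \eqref{E: transitive}, $q_i\prec_3z$ for all $i$. Suppose that $q_i>p$. Then $\angle_{q_i}(o,p)\leq2$, so $\angle_{q_i}(p,z)>2$, so $\angle_p(q_i,z)\leq0$, and therefore $p\prec_4q_i$. It follows that $q_{i+1}$ exists and $q_i>q_{i+1}\geq p$. Thus the sequence reaches $p$, which proves (2).
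\end{proof}

\subsection{Periodic segments}

For $x,y\in X$, let $\rho(x,y)=\max\{|x-y|,R\}/1000$ and
$$S(x,y)=\{g\in G\mid|gx-x|\leq\rho(x,y)\text{ and }|gy-y|\leq\rho(x,y)\}.$$
This set is symmetric and contains $1$.

We say that $g$ \emph{shifts} a path $\sigma$ by $\tau$ on an interval $J$ if $|g\sigma(t)-\sigma(t+\tau)|=O(1)$ for all $t\in J$. Suppose that $\sigma$ is a geodesic and that $g$ moves $x=\sigma(t_0)$ and $y=\sigma(t_1)$ by at most $r$. Then $g$ shifts $\sigma$ on $[t_0+r+10,t_1-r-10]$ by $\tau=|x-gy|-|x-y|\in[-r,r]$. Indeed, for $t$ in this interval, hyperbolicity gives $(x,y)_{g\sigma(t)}\leq2$ and $(x,gy)_{g\sigma(t)}\leq1$, and Lemma \ref{L: basic}(2) applies.

Lemmas of the next kind are classical, cf.\ \cite[Section 2]{DS}. We need a version that loses nothing in $N$.

\begin{lem}[Periodicity]\label{L: periodicity}
Let $\sigma\colon[0,L]\to X$ be a geodesic from $x$ to $y$, where $L\geq R$. Suppose that at most $N$ elements of $G$ move every point of $\sigma([L/3,2L/3])$ by at most $2D$. Then either $|S(x,y)|\leq N$, or $S(x,y)$ fixes the attracting point of a loxodromic element.
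\end{lem}

\begin{proof}
Each $g\in S:=S(x,y)$ shifts $\sigma$ on $[0.01L,0.99L]$ by some $\tau(g)$ with $|\tau(g)|\leq L/1000$. Dividing by one of the elements, we get from the hypothesis:
\begin{itemize}
\item[$(*)$] a set of elements that shift $\sigma$ on $[L/4,3L/4]$, by amounts that differ by less than $D$, has at most $N$ members.
\end{itemize}
So $S$ is finite, and we may assume that two values of $\tau$ differ by at least $D$. Let $\ell\geq D$ be the least such difference, and $n=[L/(500\ell)]+1\leq L/(250\ell)$. The values of $\tau$ are covered by $n$ half-open intervals of length $\ell$. By the minimality of $\ell$, there is $S_0\subset S$ with $|S_0|\geq|S|/n$ on which the values of $\tau$ differ by less than $D$.

Some $h\in S^{-1}S$ shifts $\sigma$ by $\ell$ on $[0.02L,0.98L]$. For $0\leq i\leq3n$, the power $h^i$ moves the ends of this subsegment by at most $2i\ell\leq0.024L$. Hence it shifts $\sigma$ on $[0.05L,0.95L]$ by some $\tau_i$, where $\tau_0=0$, $|\tau_i|\leq0.024L$ and $\tau_{i+1}-\tau_i=\ell+O(1)$. Lemma \ref{L: basic}(4), applied to the $h$--orbit of $\sigma(0.8L)$, shows that $h$ is loxodromic and that its attracting point $\xi$ satisfies $(h^{-1}\sigma(0.8L),\xi)_{\sigma(0.8L)}=O(1)$. By hyperbolicity, $(\sigma(t),\xi)_{\sigma(0.8L)}=O(1)$ for $t\leq0.7L$.

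Assume that $S$ does not fix $\xi$. Put $z=\sigma(L/2)$, and choose $g\in S^{-1}S$ for which $\beta:=(g\xi,\xi)_z$ is minimal. Then $\beta<\infty$. As $g$ shifts $\sigma$ by at most $L/500$, we have $(\sigma(t),\eta)_{\sigma(0.7L)}=O(1)$ for $\eta\in\{\xi,g\xi\}$ and $0.4L\leq t\leq0.6L$. Hence the points $\eta_i=h^{-3i}g\xi$ satisfy
$$(\eta_i,\xi)_z=(g\xi,\xi)_{h^{3i}z}=\beta-\tau_{3i}+O(1).$$

We claim that the elements $sh^{-3i}gh^{3i}$, with $s\in S_0$ and $0\leq i<n$, are pairwise distinct. Otherwise $f\eta_i=\eta_j$ for some $i<j$ and some $f\in S_0^{-1}S_0$. As $|fz-z|\leq D+O(1)$, we get $(\eta_j,f\xi)_z\geq\beta-\tau_{3i}-D-O(1)$. Also $(f\xi,\xi)_z\geq\beta$. Hyperbolicity gives $\tau_{3j}-\tau_{3i}\leq D+O(1)$, whereas this difference is at least $3\ell-O(1)$. The claim follows.

In $sh^{-3i}gh^{3i}$ the shifts of $h^{3i}$ and $h^{-3i}$ cancel. So $(*)$ applies to these elements, and $|S|\leq n|S_0|\leq N$.
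\end{proof}

\subsection{Separated subgroups}

The next definition is a quantitative form of the projection axioms of \cite{BBF} for the cosets of a subgroup, cf.\ \cite[Section 4]{DGO}.

\begin{df}\label{D: separated}
Let $M\geq1$. A subgroup $E$ of $G$ is \emph{$M$--separated} if there is an angle $\angle$ on $G$, invariant under left multiplication by $E$, such that
\begin{itemize}
\item[(S1)] $\angle(g,ge)\leq0$ for all $g\notin E$ and $e\in E$;
\item[(S2)] $\min\{\angle(g^{-1},h),\angle(g,gh)\}\leq0$ for all $g\notin E$ and $h\in G$;
\item[(S3)] for all $g,h\in G$, at most $M$ elements $e\in E$ satisfy $\angle(eg,h)\leq10$.
\end{itemize}
\end{df}

Put $\angle_p(g,h)=\angle(p^{-1}g,p^{-1}h)$, which depends only on $pE$. By (S2), these angles satisfy \eqref{E: A2} whenever the elements of $P$ lie in distinct left cosets. By (S1) and (S3),
\begin{equation}\label{E: malnormal}
|gE\cap Eg|\leq M\quad\text{for all }g\notin E.
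\end{equation}

\begin{lem}\label{L: angle}
Let $E$ preserve an $O(1)$--quasi-convex set $Y$, and let $x_*\in Y$. Let $\theta\geq D$ be such that $\diam\pr_Y(gY)\leq\theta$ for all $g\notin E$. Then
$$\angle(g,h)=\log_2\frac{\diam(\pr_Y(gx_*)\cup\pr_Y(hx_*))}{2\theta}$$
is an $E$--invariant angle that satisfies \textup{(S1)} and \textup{(S2)}.
\end{lem}

\begin{proof}
Only (S2) is not immediate. Let $z=ghx_*$. Suppose that $d(z,Y)\leq d(z,gY)$, and let $p\in\pr_Y(z)$. As $|z-p|\leq d(z,gY)+1$, \eqref{E: projection} shows that $\pr_{gY}(z)\cup\pr_{gY}(p)$ has diameter $O(1)$. Since $p,x_*\in Y$, the set $\pr_{gY}(z)\cup\pr_{gY}(x_*)$ has diameter at most $\theta+O(1)\leq2\theta$. This means that $\angle(g^{-1},h)\leq0$. If $d(z,gY)\leq d(z,Y)$, we get $\angle(g,gh)\leq0$ in the same way.
\end{proof}

In the rest of this section the action is acylindrical or metrically proper. For a loxodromic $h$, the stabiliser $E(h)$ of its pair of fixed points is then virtually cyclic \cite[Lemma 6.5]{DGO}. It contains every $g$ that fixes the attracting point of $h$: the conjugates $h^{-i}gh^i$, $i\geq0$, take finitely many values, so $g$ commutes with a power of $h$.

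The two fixed points are joined by a \emph{line}, that is, a map $\gamma\colon\mathbb R\to X$ with $|\gamma(t)-\gamma(t')|=|t-t'|+O(1)$ \cite[Proposition 5.2]{BS}. Any two such lines are at Hausdorff distance $O(1)$. Let $E^+\leq E(h)$ be the subgroup, of index at most two, that fixes both points. Each $e\in E^+$ shifts $\gamma$ on $\mathbb R$ by some $\tau(e)$. Put $E^+_t=\{e\in E^+\mid|\tau(e)|\leq t\}$.

\begin{lem}\label{L: loxodromic}
Let $L_0\geq R$. Suppose that, whenever $|x-y|\geq L_0$, the set $S(x,y)$ has at most $N$ elements or lies in an elementary subgroup. If $|E^+_{L_0/2}|\leq N$, then $E=E(h)$ is $O(N)$--separated.
\end{lem}

\begin{proof}
Let $Y=E\gamma(\mathbb R)$, and let $\theta$ be the maximum of $L_0$ and $\sup_{g\notin E}\diam\pr_Y(gY)$. We claim that $|E_t^+|\leq N$ for all $t<\theta/2000$. We may assume that $t>L_0/2$. Then there are $g\notin E$ and $x,y\in\pr_Y(gY)$ with $|x-y|>2000t$. By \eqref{E: projection}, $x$ and $y$ are at distance $O(1)$ from $gY$. So $S(x,y)$ contains $E_t^+$ and $gE_t^+g^{-1}$. If $|E_t^+|>N$, then $E_t^+$ contains an element $e$ with $|\tau(e)|>L_0/2$, which is loxodromic, and $\langle e,geg^{-1}\rangle$ is elementary. Thus $g\in E$, a contradiction.

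As $E^+$ is infinite, the claim shows that $\theta$ is finite. It remains to verify (S3) for the angle of Lemma \ref{L: angle}. The elements to be counted send a given point $p\in Y$ into a given ball of radius $2^{11}\theta$. Sort them by their coset of $E^+$, and by the position of $ep$ along $\gamma$ up to $\theta/10^4$. There are $O(1)$ classes, and each lies in a translate of $E^+_{\theta/4000}$.
\end{proof}

\subsection{Acylindrical actions and thick-thin decompositions}

\begin{prop}\label{P: acylindrical}
If the action is $(\kappa_0,N_0)$--acylindrical, there is $M=O(RN_0\kappa_0)$ such that, whenever $|x-y|\geq R\kappa_0$, the set $S(x,y)$ has at most $M$ elements or lies in an infinite virtually cyclic $M$--separated subgroup.
\end{prop}

\begin{proof}
We use \cite[Proposition 5.31]{DGO}, in the form recorded in \cite[Section 2.2]{DS}: if $d\geq1$ and two points are at least $\kappa_0+400d+100$ apart, then at most $23dN_0$ elements move both by at most $100d$. Put $L_0=R\kappa_0$ and $N=RN_0\kappa_0$. With $d=D/50$, Lemma \ref{L: periodicity} shows that $S(x,y)$ has at most $N$ elements or lies in some $E(h)$. With $d=L_0/100$ and two distant points of $\gamma$, we get $|E^+_{L_0/2}|\leq N$. Lemma \ref{L: loxodromic} concludes.
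\end{proof}

\begin{df}
A \emph{thick-thin decomposition of multiplicity $N$} of a metrically proper action is a $G$--invariant, possibly empty, family $\mathcal Y$ of closed $1$--quasi-convex sets $\emptyset\neq Y\subsetneq X$ such that
\begin{enumerate}
\item the members of $\mathcal Y$ have elementary stabilisers and are pairwise at least $R^2$ apart;
\item if $x$ is \emph{thick}, that is, not in the interior of a member of $\mathcal Y$, then at most $N$ elements of $G$ move $x$ by at most $R^2$.
\end{enumerate}
\end{df}

\begin{ex}\label{X: relative}
For a hyperbolic group acting on a Cayley graph, take $\mathcal Y=\emptyset$. A relatively hyperbolic group acts properly on its cusped space, which is a locally finite hyperbolic graph, and sufficiently deep horoballs are convex \cite[Theorem 3.25 and Lemma 3.26]{GM}. Take the horoballs of a fixed large depth. The action on the thick points is cocompact, which gives (2).
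\end{ex}

\begin{ex}\label{X: manifold}
Let $G$ be non-elementary and as in Theorem \ref{T: relative}(2); see \cite{Bow} for the facts used here. Rescale $X$ by an absolute factor so that it is $1$--hyperbolic and sets that are star-shaped about a point of $X\cup\partial X$ are $1$--quasi-convex. Each non-trivial element lies in a unique maximal elementary subgroup. By the Margulis lemma, there is $\mu=\mu(d,a)>0$ such that the elements moving a given point by at most $\mu$ generate an elementary subgroup. By volume comparison, $\mu$--separated subsets of balls of radius $R^2+1$ have at most $k=k(d,a)$ points. Put $\varepsilon=\min\{\mu,1/k\}$. Let $\mathcal Y$ consist of the non-empty sets
$$Y_E=\{x\in X\mid|ex-x|\leq\varepsilon\text{ for some }e\in E\setminus\{1\}\},$$
where $E$ is maximal elementary. Each is closed and star-shaped about a limit point of $E$ or a point of its axis. If $|ex-x|\leq\varepsilon$ and $|x-x'|\leq R^2$, then two of the points $x',ex',\ldots,e^kx'$ are within $\mu$ of each other. So $x'\notin Y_{E'}$ for $E'\neq E$, and (1) follows. Orbits of thick points are $\varepsilon$--separated, so (2) holds with $N=N(d,a)$.
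\end{ex}

\begin{prop}\label{P: thick thin}
Given a thick-thin decomposition of multiplicity $N$, there is $M=O(N)$ such that, for all $x,y\in X$, the set $S(x,y)$ has at most $M$ elements or lies in an elementary $M$--separated subgroup.
\end{prop}

\begin{proof}
We first show that the stabiliser of $Y\in\mathcal Y$ is $N$--separated. By \eqref{E: projection} and (1), Lemma \ref{L: angle} applies with $\theta=D$. Take $x_*$ in the frontier of $Y$. Then $gx_*$ is never in the interior of $Y$, so its projections are within $1$ of a frontier point $p$, which is thick. If $e$ and $e'$ are both counted in (S3), then $e^{-1}e'$ moves $p$ by at most $2^{12}D+2\leq R^2$. This proves (S3).

Let $|x-y|<R$. If $x$ is thick, then $|S(x,y)|\leq N$. Otherwise $S(x,y)$ stabilises the member of $\mathcal Y$ that contains $x$.

Let $|x-y|\geq R$. If the middle third of $[x,y]$ contains a thick point, Lemma \ref{L: periodicity} shows that $S(x,y)$ has at most $N$ elements or lies in some $E(h)$. Otherwise the middle third lies in a single $Y\in\mathcal Y$. Each $g\in S(x,y)$ sends the midpoint within $O(1)$ of the middle third, and thus stabilises $Y$.

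Finally, consider $E(h)$. If its line $\gamma$ contains a thick point, then $|E^+_{R/2}|\leq N$, and Lemma \ref{L: loxodromic} applies with $L_0=R$. Otherwise $\gamma$ lies in a single $Y\in\mathcal Y$, and $E(h)$ stabilises $Y$.
\end{proof}

From now on, $c$ denotes a positive absolute constant that may change from line to line.

\section{The case of periodic sets}\label{S: periodic}

In this section $E$ is an $M$--separated subgroup. For a finite $A\subset G$, let $A^*$ be the set of $a\in A$ with $|A\cap aE|>8M$. We call $A$ \emph{$E$--periodic} if $|A^*|>|A|/1000$.

\subsection{Products of two sets}

\begin{lem}\label{L: incidence}
For all finite $A,B\subset G$,
$$|AB|\geq|A\times_EB|-2M\,|A/E|\,|E\backslash B|.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{L: forest} with $\Omega=G$, $o=1$ and a set $P$ of representatives of $A/E$. By \eqref{E: balanced}, $|A\times_EB|$ counts the pairs $(p,g)$ with $p\in P$ and $g\in(A\cap pE)B$. Discard such a pair if $\angle_p(q,g)\leq5$ for some $q\in C_p$. For given $p$, $q$ and $Eb$, this concerns at most $M$ elements $g\in pEb$, by (S3). So at most $2M|P||E\backslash B|$ pairs are discarded. In each remaining pair $p=\pi(g)$, so these pairs have distinct second entries.
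\end{proof}

If $A=A^*$, then $|A|\geq8M|A/E|$, and the lemma and \eqref{E: balanced} give
\begin{equation}\label{E: full}
|AB|\geq\tfrac34|A\times_EB|\geq\tfrac34|A|\,|E\backslash B|.
\end{equation}

\begin{prop}\label{P: periodic product}
If $A$ is $E$--periodic, then $|AB|\geq\frac cM|A\times_EB|$ for all finite $B$.
\end{prop}

\begin{proof}
Let $B'$ be the set of $b\in B$ with $|B\cap Eb|>8M$. As above, Lemma \ref{L: incidence} gives $|A\times_EB'|\leq\frac43|AB'|$. By \eqref{E: full} applied to $A^*$,
$$|A|\,|B\setminus B'|\leq1000\,|A^*|\cdot8M\,|E\backslash B|\leq\tfrac43\cdot8000M\,|AB|.$$
Finally, $|A\times_EB|\leq|A\times_EB'|+|A||B\setminus B'|$.
\end{proof}

\subsection{Ping-pong with periodic sets}

\begin{lem}\label{L: ping pong}
Let $v\in G$. Let $W\subset G\setminus E$ be finite and non-empty, with $|W|\geq4M|W/E|$ and $\angle(v,w)\leq0$ for all $w\in W$. Then $W$ has a free subset of size at least $|W|/(2M)$.
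\end{lem}

\begin{proof}
Put $Z=\{z\in G\mid\angle(z,v)\leq1\}$, and note that $v\in Z$. Apply Lemma \ref{L: forest} with $o=1$ and a set $P$ of representatives of $W/E$. Discard $w\in W\cap pE$ if $\angle_p(q,wv)\leq6$ for some $q\in C_p$. By (S3), at most $2M|P|\leq|W|/2$ elements are discarded.

Let $w\in pE$ be a remaining element and $z\in Z$. As $\angle_p(wz,wv)\leq1$, we have $\angle_p(q,wz)>5$ for all $q\in C_p$. Hence $\pi(wz)=p$. Taking $q=1$ gives $\angle(w^{-1},z)>5$. So $\angle(w,wz)\leq0$ by (S2), and $wz\in Z$.

Therefore $wZ\subset Z$, and $wZ$ can meet $w'Z$ only if $w'=we$ with $e\in E$. In that case $\angle(v,ev)\leq2$, which leaves at most $M$ possibilities for $e$, one of which is $e=1$. We can thus select at least $|W|/(2M)\geq2$ elements $w$ for which the sets $wZ\subset Z$ are pairwise disjoint. By the ping-pong lemma for semigroups, they form a free set.
\end{proof}

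\begin{prop}\label{P: periodic free}
If $U$ is $E$--periodic and $U\not\subset E$, then there are $v\in U$ and $V\subset U^*$ such that $Vv$ is free and $|V|\geq c|U|/M$.
\end{prop}

\begin{proof}
We look for $v\in U\setminus E$ such that $U'=\{u\in U^*\mid\angle(v^{-1},u)>0\}$ contains at least half of $U^*$. If $U^*\subset E$, every $v\in U\setminus E$ will do, by (S3). Otherwise take $v_1\in U^*\setminus E$. By (S3), there is $v_2\in U\cap v_1E$ with $\angle(v_1^{-1},v_2^{-1})>1$. No $u$ has angle at most $0$ with both $v_1^{-1}$ and $v_2^{-1}$, so one of $v_1$ and $v_2$ will do.

Let $W=vU'$. By (S1), $W$ is disjoint from $E$. By (S2), $\angle(v,w)\leq0$ for all $w\in W$. Moreover $|W/E|\leq|U^*|/(8M)\leq|W|/(4M)$. Lemma \ref{L: ping pong} provides $V\subset U'$ of the required size such that $vV$ is free. Then its conjugate $Vv$ is free.
\end{proof}

\section{Choice of the base point}\label{S: base}

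\begin{df}
Let $m\geq1$. A finite set $A$ is \emph{$m$--sparse at $(x,y)$} if at most $|A|/1000$ elements $a\in A$ satisfy $|A\cap aS(x,y)|>m$. We call these elements \emph{exceptional}.
\end{df}

Sections \ref{S: base} and \ref{S: sparse} apply to any isometric action on $X$.

\subsection{A segment adapted to two sets}

\begin{lem}\label{L: base}
Let $A,B\subset G$ be finite and $o\in X$. There are $x,y\in X$ and $A'\subset A$ with $|A'|\geq|A|/2$ such that the following hold for every $a\in A'$ and $w=a^{-1}o$.
\begin{itemize}
\item[(a)] $(w,y)_x\leq12$.
\item[(b)] There is $B_a\subset B$ such that $|B_a|\geq|B|/3$ and $(w,bo)_x\leq11$ for all $b\in B_a$. For each $z\in X$, fewer than $|B|/6$ elements $b\in B_a$ satisfy $(z,bo)_x\geq|x-y|+2$.
\item[(c)] At least $|B|/6$ elements $b\in B$ satisfy $(w,bo)_y\leq31$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ minimise the mean distance to the points $bo$, $b\in B$, up to $1$. For every $z\in X$, the set
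$$B(z)=\{b\in B\mid(z,bo)_x\leq10\}$$
has at least $|B|/3$ elements. Otherwise, by Lemma \ref{L: basic}(3), moving $x$ a distance $10$ towards $z$ would change the mean distance by at most $-\frac23\cdot8+\frac13\cdot10=-2$.

Let $B'\subset B$ with $|B'|\geq|B|/3$. Call a point $y$ \emph{heavy} for $B'$ if at least $|B|/6$ elements $b\in B'$ satisfy $(x,bo)_y\leq1$. The heavy points form a bounded set that contains $x$. Choose one, $y(B')$, whose distance to $x$ is maximal up to $1$. By Lemma \ref{L: basic}(3), for every $z$, fewer than $|B|/6$ elements $b\in B'$ satisfy $(z,bo)_x\geq|x-y(B')|+2$.

Put $y_1=y(B)$. If at least half of the $a\in A$ satisfy $(a^{-1}o,y_1)_x\leq12$, let $A'$ consist of these, and put $y=y_1$ and $B_a=B(w)$. Then (a) and (b) hold.

Otherwise let $A'$ consist of the other elements, and put $B_a=B(y_1)$ and $y=y(B(y_1))$. For $b\in B_a$ we have $(y_1,bo)_x\leq10$ and $(y_1,w)_x>12$, so $(w,bo)_x\leq11$. This gives (b). Choosing $b\in B_a$ with $(x,bo)_y\leq1$, the triangle inequality gives $(w,y)_x\leq(w,bo)_x+(x,bo)_y\leq12$, which is (a).

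If $|x-y|\leq20$, then (c) follows from (b). Otherwise $(x,w)_y>8$ by (a). So $(x,bo)_y\leq1$ implies $(w,bo)_y\leq2$, and (c) holds because $y$ is heavy.
\end{proof}

\subsection{Concentrated and diffuse energy}

We now need products that are almost reduced. Unlike in \cite{DS}, one of the two factors is a single element.

\begin{lem}[Reduction]\label{L: reduction}
Let $L_0\geq R$. Suppose that $L:=\lambda_0(U)\geq RL_0$, that $|U|\geq1000m$, and that $U$ is $m$--sparse at every pair of points at least $L_0$ apart. Write $x=x_0$. Then there are $v\in U$ with $\ell:=|vx-x|\geq10^{-6}L$, and $U'\subset U$ with $|U'|\geq|U|/200$, such that
\begin{equation}\label{E: reduced}
|v^{-1}x-uvx|\geq2\ell+|ux-x|-\ell/5\quad\text{for all }u\in U'.
\end{equation}
\end{lem}

\begin{proof}
Put $\eta=10^{-6}$. Call $u\in U$ \emph{short} if $|ux-x|\leq\eta L$, and \emph{long} otherwise. Proportions are taken in $U$.

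\emph{Concentrated energy.} Suppose that the proportion of short elements is at least $0.01$. Choose $v$ with $\ell=L$. Let $p\in[x,vx]$ and $p'\in[x,v^{-1}x]$ be at distance $\ell/20$ from $x$. Let $u$ be a short element that violates \eqref{E: reduced}. Then $(v^{-1}x,uvx)_x\geq\ell/20$, and $(up,uvx)_x\geq\ell/20-\eta\ell$. By hyperbolicity, $(p',up)_x\geq\ell/20-\eta\ell-2$, so $|up-p'|\leq3\eta\ell+4$. If $u'$ is another such element, $u^{-1}u'$ moves $x$ and $p$ by at most $6\eta\ell+8\leq\rho(x,p)$. So these elements all lie in $uS(x,p)$. Either there are at most $m$ of them, or they are all exceptional at $(x,p)$. In both cases there are at most $|U|/1000$, and we let $U'$ consist of the other short elements.

\emph{Diffuse energy.} Suppose that the proportion of long elements exceeds $0.99$. Call two long elements $u,v$ \emph{compatible} if $(v^{-1}x,ux)_x\leq20$ and $(u^{-1}x,vx)_x\leq20$. In that case $(v^{-1}x,uvx)_{ux}\leq21$ by hyperbolicity, and \eqref{E: reduced} holds with $82$ in place of $\ell/5$. So it suffices to find a long $v$ that is compatible with a proportion of at least $0.01$. Assume that there is none.

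Fix a long $v_0$. The long elements not compatible with $v_0$ have proportion greater than $0.98$. Energy and compatibility are unchanged if $U$ is replaced by $U^{-1}$. We may thus assume that, for $z=v_0^{-1}x$, the set $T$ of long $u$ with $(ux,z)_x>20$ has proportion greater than $0.49$. By hyperbolicity, any two elements of $T$ with $(u^{-1}x,z)_x\leq19$ are compatible. Hence
$$T'=\{u\in T\mid(u^{-1}x,z)_x>19\}$$
has proportion greater than $0.48$. Fix $v\in T'$. Every long $u$ that is not compatible with $v$ satisfies $(ux,z)_x>18$ or $(u^{-1}x,z)_x>18$.

Let $x'\in[x,z]$ be at distance $18$ from $x$, and put $\Delta(u)=|ux'-x'|-|ux-x|$. Always $\Delta(u)\leq36$. If $u$ is long and not compatible with $v$, then $\Delta(u)\leq2$ by Lemma \ref{L: basic}(3). If $u\in T'$, then $(u^{-1}x',u^{-1}x)_x>19$, so $(u^{-1}x',z)_x>18$. Two applications of Lemma \ref{L: basic}(3) give
$$|u^{-1}x'-x'|\leq|u^{-1}x'-x|-16=|ux-x'|-16\leq|ux-x|-32.$$
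The mean of $\Delta$ is therefore at most $-32\cdot0.48+2+36\cdot0.02<-1$. This contradicts the choice of $x_0$.
\end{proof}

\section{The case of sparse sets}\label{S: sparse}

\subsection{Separation of translates}

\begin{lem}\label{L: thinning}
Let $o,x,y\in X$, $\rho=\rho(x,y)$ and $K\geq1$. Let $A\subset G$ be finite, with $(o,ay)_{ax}\leq100$ and $|A\cap aS(x,y)|\leq m$ for all $a\in A$. Then there is $A_0\subset A$ with $|A_0|\geq|A|/(11Km)$ in which no two distinct elements $a,a'$ satisfy
\begin{equation}\label{E: conflict}
(o,ay)_{a'y}\leq100\quad\text{and}\quad|ay-a'y|\leq K\rho.
\end{equation}
\end{lem}

\begin{proof}
Fix $a$, and consider the $a'$ that satisfy \eqref{E: conflict}. For these, $(o,ay)_{a'x}\leq200$ by Lemma \ref{L: basic}(1), and $|o-a'x|-|o-a'y|+|x-y|\in[0,200]$. The numbers $|o-a'y|$ are covered by at most $5K$ intervals of length $\rho/2$. If $a'$ and $a''$ fall in the same interval, Lemma \ref{L: basic}(2) bounds $|a'x-a''x|$ and $|a'y-a''y|$ by $\rho/2+602\leq\rho$. So $a''\in a'S(x,y)$.

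Hence \eqref{E: conflict} defines a directed graph on $A$ with out-degrees at most $5Km$. Every subgraph has a vertex of total degree at most $10Km$, so there is an independent set of the stated size.
\end{proof}

\subsection{Products of two sets}

\begin{prop}\label{P: sparse product}
If $A$ is $m$--sparse at every pair of points, then $|AB|\geq c|A||B|/m$ for all finite $B$.
\end{prop}

\begin{proof}
Fix $o\in X$, take $x$, $y$ and $A'$ from Lemma \ref{L: base}, and put $\ell=|x-y|$. Remove from $A'$ the elements that are exceptional at $(x,y)$. By (a), Lemma \ref{L: thinning} applies with $K=1001$, and $K\rho\geq\ell+200$. We obtain $A_0$ with $|A_0|\geq c|A|/m$.

The points $ay$, $a\in A_0$, are pairwise more than $100$ apart. Let $P$ be the set of these points. Since $(q,z)_p+(p,z)_q=|p-q|$, the angles $\angle_p(z,z')=40-(z,z')_p$ on $X$ satisfy \eqref{E: A2}. Apply Lemma \ref{L: forest}. Here $p\prec_kz$ means $(o,z)_p<40-k$. If $p$ is the parent of $q$, then $(o,q)_p<36$. So $|p-q|>\ell+200$ by the choice of $A_0$, and
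\begin{equation}\label{E: parent}
|o-q|>|o-p|+\ell+128.
\end{equation}
Call $p\in P$ \emph{good} if at least $|B|/12$ elements $g\in AB$ satisfy $\pi(go)=p$.

\emph{Claim 1. If no child $q$ of $p$ satisfies $(o,q)_p<34$, then $p$ is good.} Let $p=ay$, take $b$ as in (c), and put $z=abo$. Then $(o,z)_p\leq31$. If $\pi(z)\neq p$, Lemma \ref{L: forest}(2) gives a child $q$ with $(q,z)_p\geq40$, and hyperbolicity gives $(o,q)_p\leq32$. Hence $\pi(z)=p$.

\emph{Claim 2. If $p$ has exactly one child $q$, and $q$ has exactly one child $q'$, then $p$ or $q$ is good.} By Claim 1 we may assume that $(o,q)_p<34$. Let $q=ay$, $b\in B_a$ and $z=abo$. By (a) and (b), both $(q,ax)_o$ and $(z,ax)_o$ are at least $|o-ax|-12$. With \eqref{E: parent} we get
$$(q,z)_o\geq|o-ax|-13\geq|o-q|-\ell-13>|o-p|\geq(p,q)_o.$$
So $(p,z)_o\geq(p,q)_o-1$, that is, $(o,z)_p\leq(o,q)_p+1<35$. By Lemma \ref{L: forest}(2), either $\pi(z)\in\{p,q\}$ or $(o,z)_{q'}<37$. In the second case, \eqref{E: parent} and the inequality $|o-q|\geq|o-ax|+\ell-24$ give
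$$(q',z)_{ax}\geq(q',z)_o-|o-ax|>|o-q'|-37-|o-ax|>\ell+2.$$
By (b), this happens for fewer than $|B|/6$ elements of $B_a$. So $\pi(abo)\in\{p,q\}$ for at least $|B|/6$ elements $b$, which proves the claim.

Let $\nu$ be the number of good vertices. Leaves are good, and a forest has no more vertices with several children than it has leaves. So at most $2\nu$ vertices do not have exactly one child, and at most $2\nu$ are parents of such vertices. By Claim 2, every other vertex is good or the parent of a good vertex. Hence $|P|\leq6\nu$, and $|AB|\geq\nu|B|/12\geq|A_0||B|/72$.
\end{proof}

\subsection{Higher powers}

\begin{prop}\label{P: sparse free}
Under the hypotheses of Lemma \ref{L: reduction}, there are $v\in U$ and $V\subset U$ such that $Vv$ is free and $|V|\geq c|U|/m$.
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{L: reduction}. Let $p$ and $y$ be the points of $[x,vx]$ at distance $\ell/4$ and $\ell/2$ from $x$, and put $o=v^{-1}y$. For $u\in U'$, consider the broken geodesic through
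$$v^{-1}x,\quad o,\quad x,\quad ux,\quad up,\quad uy,\quad uvx.$$
By \eqref{E: reduced}, the length of any subpath exceeds the distance between its ends by at most $\ell/5$. So $4\ell/5\leq|o-uy|\leq2L$, and for three points in order on this path the Gromov product at the middle one is at most $\ell/10$. In particular, $(o,ux)_{up}$, $(o,ux)_{uy}$ and $(x,uy)_o$ are at least $\ell/4-\ell/10$. As $(ux,uy)_{up}=(ux,uvx)_{uy}=0$, hyperbolicity gives
$$(o,uy)_{up}\leq1\quad\text{and}\quad(o,uvx)_{uy}\leq1.$$
Let $w=uv$ and $w'=u'v$ with $u,u'\in U'$. Then $wo=uy$, and the second inequality reads $(w^{-1}o,x)_o\leq1$. Since $(x,w'o)_o>2$, we get $(w^{-1}o,w'o)_o\leq2$. Therefore, by Lemma \ref{L: basic}(4), every non-empty product $g=w_1\cdots w_n$ of elements of $U'v$ satisfies
\begin{equation}\label{E: chain}
go\neq o\quad\text{and}\quad(o,go)_{w_1o}\leq3.
\end{equation}

We have $|p-y|\geq L_0$. Remove from $U'$ the elements that are exceptional at $(p,y)$, and apply Lemma \ref{L: thinning} to the points $o,p,y$ with $K=2\cdot10^{10}$, so that $K\rho(p,y)\geq4L$. We obtain $V$ with $|V|\geq c|U|/m$.

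Suppose that $Vv$ is not free. After cancelling a common prefix, and by \eqref{E: chain}, some $g$ is represented by two words that begin with distinct letters $uv$ and $u'v$. Say $|o-u'y|\leq|o-uy|$. By \eqref{E: chain} and hyperbolicity, $(uy,u'y)_o\geq|o-u'y|-4$, that is, $(o,uy)_{u'y}\leq4$. Also $|uy-u'y|\leq4L$. So $u$ and $u'$ satisfy \eqref{E: conflict}, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{S: proofs}

We use two observations. First, if $A$ is not $8M$--sparse at $(x,y)$, then $|S(x,y)|>M$; and if in addition $S(x,y)$ lies in an $M$--separated subgroup $E$, then $A$ is $E$--periodic. Second, if $v\in U$, $V\subset U$ and $Vv$ is free, then
\begin{equation}\label{E: free growth}
|U^{2j}|\geq|U^{2j-1}|\geq|(Vv)^{j-1}V|=|V|^j.
\end{equation}

\subsection{Acylindrical actions}

\begin{proof}[Proof of Theorem \ref{T: acylindrical}]
Let $C=R^2$ and $L_0=R\kappa_0$, and take $M$ from Proposition \ref{P: acylindrical}. As $R$ is an absolute constant, $1/M\geq c/(N_0\kappa_0)$. The theorem is trivial if $\alpha|U|<1$, so we may assume that $|U|\geq8000M$. If $U$ is $8M$--sparse at all pairs of points at least $L_0$ apart, apply Proposition \ref{P: sparse free}. Otherwise $U$ is $E$--periodic for an infinite virtually cyclic subgroup $E$, which does not contain $U$, and we apply Proposition \ref{P: periodic free}. In both cases $Vv$ is free with $|V|\geq c|U|/M$, and \eqref{E: free growth} concludes.
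\end{proof}

\subsection{Thick-thin decompositions}

If $G$ is elementary, Theorem \ref{T: main} holds with $E=G$ and Theorem \ref{T: powers} is void. So, by Examples \ref{X: relative} and \ref{X: manifold}, Theorems \ref{T: main}, \ref{T: powers} and \ref{T: relative} follow from the next statement.

\begin{thm}
Let $G$ have an action with a thick-thin decomposition of multiplicity $N$. Then Theorems \ref{T: main} and \ref{T: powers} hold for $G$, with ``elementary'' in place of ``virtually cyclic'' and with $\alpha=c/N$.
\end{thm}

\begin{proof}
Take $M$ from Proposition \ref{P: thick thin}.

\emph{Two factors.} If $A$ is $8M$--sparse at every pair, put $E_A=\{1\}$ and apply Proposition \ref{P: sparse product}. Otherwise $A$ is $E$--periodic for some elementary $M$--separated $E$. Put $E_A=E$ and apply Proposition \ref{P: periodic product}.

\emph{Several factors.} Since $E_A$ does not depend on $B$, we may sum over orbits: the inequality $|AB|\geq\alpha|A\times_{E_A}B|$ holds for every finite subset $B$ of a set on which $G$ acts freely. Left multiplication on the first factor is a free action on $G\times_{E_2}\cdots\times_{E_{n-1}}G$. Taking for $B$ the image of $A_2\times\cdots\times A_n$, we get
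$$|(A_1A_2)\times_{E_2}\cdots\times_{E_{n-1}}A_n|\geq\alpha\,|A_1\times_{E_1}A_2\times_{E_2}\cdots\times_{E_{n-1}}A_n|.$$
Induction on $n$ completes the proof of Theorem \ref{T: main}.

\emph{Powers.} Theorem \ref{T: main} and \eqref{E: balanced} give
\begin{equation}\label{E: step}
|U^n|\geq\alpha\,k(U)\,|U^{n-1}|,
\end{equation}
and (1) of Theorem \ref{T: powers} follows. For (2) and (3) we may assume that $|U|\geq1/\alpha>\max\{N,8000M\}$. Then $\lambda_0(U)\geq R^2$. Otherwise either $x_0$ is thick and $|U|\leq N$, or $U$ stabilises the member of $\mathcal Y$ that contains $x_0$. Now (2) follows from Proposition \ref{P: sparse free}, with $L_0=R$, if $U$ is $8M$--sparse at every pair, and from Proposition \ref{P: periodic free} if it is not.

Let $n$ be even. The bound with $k(U)$ in (3) follows from (2) and \eqref{E: step}. We turn to the bound with $s(U)$. If $U$ is $8M$--sparse at every pair, then $|U^n|\geq(\alpha|U|)^{n-1}|U|$, which is enough. Otherwise $U$ is $E$--periodic. Put $A=U^{n-2}U^*$. Then $A=A^*$, and $A$ contains $(Vv)^{n/2-1}V$, where $V$ and $v$ come from Proposition \ref{P: periodic free}. So $|A|\geq(\alpha|U|)^{n/2}$. By \eqref{E: full} and Proposition \ref{P: periodic product},
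$$|U^n|\geq|AU|\geq\tfrac34\,|A|\,|E\backslash U|\quad\text{and}\quad|U^n|\geq|UA|\geq\frac cM\,|U/E|\,|A|.$$
By \eqref{E: malnormal}, $s(U)\leq|U\setminus E|\leq M\,|U/E|\,|E\backslash U|$. Multiplying the two estimates yields $|U^n|\geq\frac cM\sqrt{s(U)}\,|A|$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: expansion}]
The lower bound follows from Theorem \ref{T: main} and \eqref{E: balanced}. For the upper bound, let $|A/E|=k(A)$, and let $B$ run through a F{\o}lner sequence of the amenable group $E$. Then $|(A\cap gE)B|/|B|$ tends to $1$ for every $gE\in A/E$.
\end{proof}

\begin{thebibliography}{DGO17}

\bibitem[Beh06]{Beh} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

\bibitem[BBF15]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015).

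\bibitem[BS00]{BS} M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Bow95]{Bow} B.~H.~Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995).

\bibitem[But13]{But} J.~O.~Button, \emph{Explicit Helfgott type growth in free products and in limit groups}, J. Algebra \textbf{389} (2013).

\bibitem[CDP90]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[CS22]{CS} R.~Coulon and M.~Steenbock, \emph{Product set growth in Burnside groups}, J. \'Ec. polytech. Math. \textbf{9} (2022), 463--504.

\bibitem[CJY21]{CJY} Y.~Cui, Y.~Jiang and W.~Yang, \emph{Lower bound on growth of non-elementary subgroups in relatively hyperbolic groups}, arXiv:2103.02304.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

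\bibitem[DS20]{DS} T.~Delzant and M.~Steenbock, \emph{Product set growth in groups and hyperbolic geometry}, J. Topol. \textbf{13} (2020); arXiv:1804.01867.

\bibitem[GM08]{GM} D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008).

\bibitem[Ker21]{Ker} A.~Kerr, \emph{Product set growth in virtual subgroups of mapping class groups}, arXiv:2103.12643.

\bibitem[Nic24]{Nic} B.~Nica, \emph{Norms of spherical averaging operators for some geometric group actions}, 2024; cited after \cite{SY}.

\bibitem[Raz14]{Raz} A.~A.~Razborov, \emph{A product theorem in free groups}, Ann. of Math. (2) \textbf{179} (2014).

\bibitem[Saf11]{Saf} S.~R.~Safin, \emph{Powers of sets in free groups}, Sb. Math. \textbf{202} (2011), 1661--1666.

\bibitem[SY26]{SY} M.~Saks and G.~Yehuda, \emph{Growth of approximate groups in hyperbolic groups}, arXiv:2606.13632.

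\bibitem[WY23]{WY} R.~Wan and W.~Yang, \emph{Uniform exponential growth for groups with proper product actions on hyperbolic spaces}, arXiv:2307.08400.

\end{thebibliography}

\end{document}
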